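\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pack}{\operatorname{pack}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\calT}{\mathcal{T}}

\title{A Simple Approximation Scheme for Capacitated Vehicle Routing\\ on Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jayaprakash and Salavatipour that the Capacitated Vehicle Routing Problem (CVRP) has a quasi-polynomial time approximation scheme (QPTAS) on graphs of bounded treewidth. CVRP asks for a cheapest set of tours from a depot that serve all the demand in a graph, with no tour carrying more than $Q$ units. The original proof rebuilds an optimal solution by exchanging parts of tours, and then repairs the coverage lost in the exchange. Ours only duplicates whole tours, and shows that a profile with few distinct loads lies between the load profiles before and after duplication. The algorithm is also faster. For unit demands and treewidth $k$ it takes time $n^{O(k^2\log^2 n/\eps)}$ instead of $n^{O(k^2\log^3 n/\eps^2)}$. The same proof covers splittable and unsplittable demands with quasi-polynomial $Q$.
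\end{abstract}

\section{Introduction}

The Capacitated Vehicle Routing Problem (CVRP), which goes back to Dantzig and Ramser \cite{DR}, models a vehicle that must return to a depot whenever it is full. An instance consists of a connected undirected graph $G=(V,E)$ on $n\ge2$ nodes with edge costs $w(e)\ge0$, a depot $r\in V$, an integer capacity $Q\ge1$, and integer demands $d(v)\ge0$. A solution is a collection of tours, that is, walks from $r$ to $r$, which together serve all the demand and each serve at most $Q$ units. Their total cost is to be minimized.

In the \emph{splittable} version several tours may share the demand of a node, and in the \emph{unsplittable} version they may not. In the \emph{unit demand} version $d(v)\le1$ for all $v$. Constant factor approximations are known for each version \cite{HK,AG,BTV}. As CVRP contains metric TSP, an approximation scheme can be expected only on restricted graphs.

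Jayaprakash and Salavatipour \cite{JS} found such a scheme for graphs of treewidth $k$. Their main theorem\footnote{Theorem 2 of the June 2021 arXiv version, to which all our comparisons refer.} gives a $(1+\eps)$-approximation in time $n^{O(k^2\log^3n/\eps^2)}$ for unit demands, and in time $n^{O(k^2\log^{2c+3}n/\eps^2)}$ for splittable demands with $Q=n^{O(\log^cn)}$. Much of their proof is spent on rearranging an optimal solution and restoring its feasibility. This suggests the following question.

\medskip\noindent
\textbf{Question.} Can the theorem be proved without rearranging the optimal tours?
\medskip

We show that it can, and with a smaller exponent.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $0<\eps\le1$ and a unit demand, splittable or unsplittable CVRP instance on a graph of treewidth $k$, computes a $(1+\eps)$-approximate solution in time
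\[
(nQ)^{O(k^2\log^2n/\eps)}.
\]
The time is $n^{O(k^2\log^2n/\eps)}$ for unit demands, and $n^{O(k^2\log^{c+2}n/\eps)}$ whenever $Q=n^{O(\log^cn)}$.
\end{theorem}

The constant in the displayed bound is absolute, so $k$ may grow with $n$. Arithmetic operations on input numbers count as single steps. The case $k=1$ contains the result of \cite{JS} for trees. Apart from the Chernoff bound, the only results that the proof quotes are standard algorithms for finding a shallow tree decomposition. Section \ref{sec:ext} records the consequences for bounded doubling and highway dimension.

\subsection{Related Works}

For fixed $Q$ and $k$, Becker, Klein and Saulpic \cite{BKS} solve CVRP exactly in polynomial time, and Cohen-Addad, Filtser, Klein and Le \cite{CFKL} give an efficient PTAS. For arbitrary $Q$ on trees, Becker and Paul \cite{BP} gave a scheme that may exceed the capacity by a factor $1+\eps$. After \cite{JS}, Mathieu and Zhou \cite{MZ} obtained a true PTAS for unit demands on trees. In the Euclidean plane, the QPTAS of Das and Mathieu \cite{DM} was followed by faster schemes in \cite{JS} and by Sitters \cite{Sitters}, and recently by a PTAS of Friggstad et al.\ \cite{FGMRS}. The schemes of \cite{MZ,Sitters,FGMRS} are faster than ours for fixed $\eps$, but they rely on the structure of trees or of the plane. For treewidth $k$ and arbitrary $Q$ we know of no earlier proof other than that of \cite{JS}. Through low-treewidth embeddings, this case also yields a QPTAS for minor-free metrics \cite{CLPP}.

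Our proof is closest to \cite{JS}, and we take three ideas from it. The first is a dynamic program that records the entry node, exit node and load of each partial tour. The second is to round loads to values that depend on the solution. The third is to pay for the rounding at each level with a random sample of optimal tours.

Sorting items and rounding them in groups comes from bin packing \cite{FL,KK}. Our groups amount to approximating a monotone counting function by one with few steps, as in \cite{HKMOS}, and numbers of subtours are also rounded in \cite{CFKL,Sitters}. On trees, \cite{MZ} already avoids the size buckets of \cite{JS}, by first eliminating small subtours. The excess of a walk over a shortest path is a notion from orienteering \cite{Blum}. What we add is the two-sided bound of Lemma \ref{lem:round}, together with a monotone cost under which that bound is all one needs.

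\subsection{Overview of our technique}

The \emph{profile} of a solution at a bag lists the endpoints and loads of the partial tours below that bag. A dynamic program can enumerate the profiles that have polylogarithmically many distinct entries. The difficulty is that rounding loads up to a few values may overfill a tour.

In \cite{JS}, partial tours are put in buckets by load, and each crowded bucket is cut into equal groups. Every partial tour then moves into the place of one from the next group and is padded with dummy demand. The last group is left uncovered, and a separate packing argument places it on pairs of copies of sampled tours.

We instead duplicate each tour with a small probability $\delta$ and compare the two profiles. Among the $i$ largest loads, about $\delta i$ are duplicated. This creates room to round the next $\delta i$ loads up to the $i$-th, \emph{however much smaller they are}. The groups therefore grow geometrically, and there are only $O(\log n/\delta)$ of them. Here is an example in which the loads $9$ and $7$ are duplicated:
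\[
\begin{array}{l|cccccccccc}
\text{before duplication}&9&8&7&6&5&4&3&2\\
\text{rounded}&9&9&7&7&7&4&4&4\\
\text{after duplication}&9&9&8&7&7&6&5&4&3&2
\end{array}
\]
We do this once for each level, from the leaves up. The rounded profiles of the children of a bag then lie below the true profiles of some family of tours, and the rounded profile of the bag lies above the true profile of the \emph{same} family. So the former fit into the latter. We charge only for detours, which makes unused room free. The total charge is then at most the cost of the final family, which is at most $(1+2\delta)^{O(\log n)}$ times the optimum.

No demand is ever uncovered, so there is nothing to repair. The argument needs no buckets, dummy demand or scaling of edge costs, and no separate treatment of trees.

\section{Preliminaries}\label{sec:prelim}

As in \cite{JS}, we view demand as \emph{tokens} that tours pick up. With unit or splittable demands, node $v$ holds $d(v)$ tokens of size $1$. With unsplittable demands, a node with $d(v)>0$ holds one token of size $d(v)\le Q$. Each token is picked up at one specified visit of one tour. The \emph{load} of a tour, or of part of one, is the total size of the tokens it picks up. We write $w(\cdot)$ for the cost of a walk or a multiset of walks, $\opt$ for the optimal cost, and $+$ for the union of multisets. Shortest path distance is denoted by $\dist$, and $\dist(v_0,\dots,v_j)$ stands for $\sum_{i=1}^j\dist(v_{i-1},v_i)$. We begin with three standard normalizations, none of which loses anything.

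\paragraph{Few tours.}
We may assume that $d(v)<nQ$ for all $v$. This needs proof only for splittable demands, where we follow \cite{ACL}. Take an optimal solution, and form the bipartite graph that joins each tour to the nodes where it picks up tokens. If this graph has a cycle, alternately raise and lower the amounts along the cycle until an edge disappears. Loads and costs do not change, so we may assume the graph is a forest. Then at most $n-1$ tours serve two or more nodes. If $d(v)\ge nQ$, at least $Q$ tokens are on tours that serve only $v$, and by moving tokens among these tours we can fill one of them. Hence it is optimal to set aside a full round trip to $v$. We repeat this until $d(v)<nQ$; the number of such trips is found by one division and is reported as a multiplicity.

The total demand is now below $n^2Q$. Two tours of load at most $Q/2$ can be concatenated, so some optimal solution has at most $2n^2$ tours.

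\paragraph{Disjoint bags.}
A \emph{tree decomposition} of $G$ is a tree whose vertices are subsets of $V$, called \emph{bags}, such that every edge lies within some bag and the bags containing any given node form a nonempty subtree. Its width is the largest bag size minus one, and the treewidth $k$ is the least possible width. A decomposition of width at most $2k+1$ can be found in time $2^{O(k)}n$ \cite{Korhonen}. A decomposition of width $k'$ can be turned in polynomial time into a rooted binary one of depth $O(\log n)$ and width at most $3k'+2$ \cite{BH}. We apply both results and add $r$ to every bag. The bags now have size at most $\kappa=6k+7$ and depths $0,\dots,h-1$, where $h=O(\log n)$. There are fewer than $2^h$ of them.

Give each bag a private copy of the subgraph it induces, and join copies of the same node in adjacent bags by an edge of cost zero. Put the tokens of each node on one of its copies, and let the depot $r$ be its copy in the root bag. Every edge of $G$ has a copy, and the copies of a node are connected at no cost, so solutions translate in both directions with the same cost. From now on we work in the new graph, while $n$ keeps its original value.

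Let $\ch(s)$ be the set of children of bag $s$, and let $C_s$ be the union of $s$ and all bags below it. Every edge leaving $C_s$ joins $s$ to its parent, and each node of $s$ is on at most one such edge.

\paragraph{Few entries.}
Suppose a tour traverses an edge twice from $u$ to $v$. Deleting both traversals and reversing the walk between them gives a tour through the same nodes, with fewer edges and no larger cost. We may therefore fix an optimal solution $\OPT$ with at most $2n^2$ tours, none of which uses an edge twice in the same direction.

A \emph{partial tour} of $\calT\in\OPT$ at $s$ is a maximal subwalk of $\calT$ inside $C_s$, possibly a single node. At the root it is all of $\calT$, from $r$ to $r$. At any other bag it is entered and left by edges to the parent. Consequently:
\begin{equation}\label{eq:once}
\parbox{0.85\textwidth}{\emph{Every partial tour at $s$ has both ends in $s$, and no two partial tours of the same tour at $s$ start at the same node.}}
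\end{equation}

Finally, we need one tail estimate.

\begin{lemma}[Chernoff bound \cite{MU}]\label{lem:chernoff}
A sum $Y$ of independent $0/1$ random variables with $\mathbb{E}[Y]=\mu$ satisfies $\mathbb{P}[Y<\mu/2]\le e^{-\mu/8}$.
\end{lemma}

\section{QPTAS for Bounded Treewidth Graphs}

This section proves Theorem \ref{thm:main}. We first define \emph{plans}, the objects that the algorithm searches for. A structure theorem then provides a cheap plan with a short description at every bag, and a dynamic program finds one.

\begin{definition}
A \textbf{triple} $(x,z,q)$ consists of two nodes $x,z$ and a load $q\in\{0,\dots,Q\}$. A \textbf{profile} is a finite multiset of triples. We write $A\preceq B$ if there is an injection from $A$ to $B$ that sends each $(x,z,q)$ to some $(x,z,q')$ with $q'\ge q$.
\end{definition}

One can read $(x,z,q)$ as a trip from $x$ to $z$ on which $q$ units of capacity are reserved. A partial tour from $x$ to $z$ with load $q$ has the triple $(x,z,q)$. A token of size $q$ at $v$ has the triple $(v,v,q)$. Let $D_s$ be the profile of the tokens in bag $s$.

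\begin{definition}
A \textbf{packing} of $A$ into $B$ partitions $A$ into sequences, possibly empty, one for each triple of $B$. The sequence $(x_1,z_1,q_1),\dots,(x_j,z_j,q_j)$ assigned to $(x,z,q)$ must satisfy $q_1+\dots+q_j\le q$, and its \textbf{detour} is
\[
\dist(x,x_1,z_1,\dots,x_j,z_j,z)-\dist(x,z)\ \ge\ 0.
\]
Let $\pack(A,B)$ be the least total detour of a packing of $A$ into $B$, or $\infty$ if there is none.
\end{definition}

\begin{lemma}[Monotonicity]\label{lem:mono}
If $A'\preceq A$ and $B\preceq B'$, then $\pack(A',B')\le\pack(A,B)$.
\end{lemma}
\begin{proof}
Take a packing of $A$ into $B$. Replace each triple of $A$ by its preimage in $A'$, or delete it if it has none. By the triangle inequality no detour grows. Now give the sequence of each triple of $B$ to its image in $B'$. The loads still fit. The remaining triples of $B'$ get the empty sequence, whose detour is zero.
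\end{proof}

\begin{definition}
A \textbf{plan} assigns to every bag $s$ a profile $R_s$ with all endpoints in $s$, such that every triple at the root has the form $(r,r,q)$. Its \textbf{cost} is
\begin{equation}\label{eq:cost}
\sum_s\ \pack\Big(D_s+\sum_{s'\in\ch(s)}R_{s'},\ R_s\Big).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:sound}
Given a plan of finite cost and optimal packings for the terms of \eqref{eq:cost}, one can build in polynomial time a CVRP solution that costs no more than the plan.
\end{lemma}
\begin{proof}
We maintain lists of triples, each of total load at most $Q$. The length of a list $(x_1,z_1,q_1),\dots,(x_j,z_j,q_j)$ is $\dist(r,x_1,z_1,\dots,x_j,z_j,r)$. Initially each triple at the root forms its own list, of length zero.

Process the bags from the root down. When we reach $s$, each triple of $R_s$ occurs exactly once in the lists, and we replace it by the sequence packed into it. This does not increase the load of its list. By the triangle inequality, it increases the length by at most the detour of the sequence. At the end the lists contain every token exactly once, and nothing else. Following each list along shortest paths gives the required tours.
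\end{proof}

\subsection{Structure Theorem}

Set
\[
\delta=\frac{\eps}{4h},\qquad m=2^{h+1}n^2,\qquad L=\frac{\ln m}{\delta},\qquad K=\lceil 28\kappa^2L\rceil .
\]
Then $m=n^{O(1)}$ and $K=O(k^2\log^2n/\eps)$.

\begin{definition}
A profile at bag $s$ is \textbf{compact} if its endpoints lie in $s$ and it has at most $\kappa m$ triples, of which at most $K$ are distinct.
\end{definition}

A \emph{family} is a multiset $M$ of tours of $\OPT$ that contains each of them at least once. All copies of a tour have the same partial tours, with the same loads. Let $P_s(M)$ be the profile of the partial tours at $s$ of all members of $M$. The next lemma splits the cost of a family among the bags.

\begin{lemma}\label{lem:split}
There are numbers $c_s(\calT)\ge0$ with $\sum_sc_s(\calT)=w(\calT)$ for each $\calT\in\OPT$, such that for every family $M$ and bag $s$,
\[
\pack\Big(D_s+\sum_{s'\in\ch(s)}P_{s'}(M),\ P_s(M)\Big)\ \le\ \sum_{\calT\in M}c_s(\calT).
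\]
\end{lemma}
\begin{proof}
The \emph{excess} of a walk $t$ from $x$ to $z$ is $w(t)-\dist(x,z)$. Let $e_s(\calT)$ be the total excess of the partial tours of $\calT$ at $s$, and put
\[
c_s(\calT)=e_s(\calT)-\sum_{s'\in\ch(s)}e_{s'}(\calT).
\]
The sum of these numbers telescopes to the excess of $\calT$ itself, which is $w(\calT)$.

Consider a partial tour $t$ of $\calT$ at $s$. List, in the order in which they occur along $t$, the tokens it picks up in $s$ and the partial tours at children of $s$ that it contains. Their loads add up to the load of $t$, so we may pack their triples into the triple of $t$. If we replace each listed partial tour by a shortest path, $t$ still passes through all the listed endpoints in order. Hence the detour is at most the excess of $t$ minus the excesses of the listed partial tours.

Every partial tour of $\calT$ at a child of $s$ lies in exactly one such $t$. So the detours for $\calT$ sum to at most $c_s(\calT)$, and in particular $c_s(\calT)\ge0$. Doing this for all $\calT\in M$ packs the children's profiles, and at least one copy of every token in $s$, into $P_s(M)$. Lemma \ref{lem:mono} lets us discard the surplus copies of tokens.
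\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}[Rounding]\label{lem:round}
Let $M$ be a family of at most $m$ tours. There are a submultiset $X\subseteq M$ with $w(X)\le2\delta\,w(M)$ and, for every bag $s$, a compact profile $R_s$ such that
\[
P_s(M)\ \preceq\ R_s\ \preceq\ P_s(M+X).
\]
\end{lemma}
\begin{proof}
Put each member of $M$ in $X$ independently with probability $\delta$. The \emph{class} $(s,x,z)$ consists of the triples of $P_s(M)$ that go from $x$ to $z$. There are at most $2^hn^2\le m$ classes. By \eqref{eq:once}, the triples of a class come from distinct members of $M$, so there are at most $m$ of them. Sort each class by load, $q_1\ge q_2\ge\cdots$, breaking ties independently of $X$. Let $Y_i$ count those among its first $i$ triples that come from members of $X$.

Each $Y_i$ is binomial with mean $\delta i$. For $i\ge24L$, Lemma \ref{lem:chernoff} gives $\mathbb{P}[Y_i<\delta i/2]\le m^{-3}$. Summed over all classes and all such $i$, these probabilities are at most $1/m<1/2$. By Markov's inequality, $\mathbb{P}[w(X)>2\delta\,w(M)]\le1/2$. So we can fix $X$ with $w(X)\le2\delta\,w(M)$ such that, in every class,
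\begin{equation}\label{eq:prefix}
Y_i\ge\delta i/2\qquad\text{for all positions } i\ge24L.
\end{equation}

Cut each class into consecutive groups, beginning at position $1$. The group that starts at position $i$ ends at position $i+Y_i$, or at the end of the class if that comes first. Raise every load in this group to $q_i$. Let $R_s$ be the profile obtained from $P_s(M)$ in this way. Clearly $P_s(M)\preceq R_s$.

To see that $R_s\preceq P_s(M+X)$, match the rounded triples of each class greedily in order of position. Suppose position $j$ lies in the group that starts at $i$, so its rounded load is $q_i$. The profile $P_s(M+X)$ has at least $i+Y_i\ge j$ triples from $x$ to $z$ with load at least $q_i$, namely the first $i$ triples and their duplicates. At most $j-1$ of them have been used, so one is free.

It remains to count. In a class, at most $24L$ groups start before position $24L$. From there on, \eqref{eq:prefix} shows that successive starting positions grow by a factor of at least $1+\delta/2\ge e^{\delta/3}$. They never exceed $m$, so there are at most $3L+1$ further groups, and at most $28L$ in all. A bag has at most $\kappa^2$ classes, so $R_s$ has at most $K$ distinct triples. Finally, $|R_s|=|P_s(M)|\le\kappa m$ by \eqref{eq:once}.
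\end{proof}

\begin{theorem}[Structure Theorem]\label{thm:struct}
There is a plan of cost at most $(1+\eps)\opt$ in which every profile is compact.
\end{theorem}
\begin{proof}
Let $M_h=\OPT$. For $\ell=h-1,\dots,0$, apply Lemma \ref{lem:round} to $M_{\ell+1}$, set $M_\ell=M_{\ell+1}+X$, and keep the profiles $R_s$ of the bags at depth $\ell$. Each step at most doubles the family, so its size never exceeds $2^h\cdot2n^2=m$ and the lemma applies. Thus
\[
P_s(M_{\ell+1})\ \preceq\ R_s\ \preceq\ P_s(M_\ell)\qquad\text{for every bag $s$ at depth $\ell$.}
\]
At the root, the upper bound shows that all triples go from $r$ to $r$. Hence the $R_s$ form a plan.

Let $s$ have depth $\ell$. Its children $s'$ have depth $\ell+1$ and so satisfy $R_{s'}\preceq P_{s'}(M_{\ell+1})$, while $P_s(M_{\ell+1})\preceq R_s$. By Lemmas \ref{lem:mono} and \ref{lem:split}, and since $M_{\ell+1}\subseteq M_0$,
\begin{align*}
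\pack\Big(D_s+\sum_{s'\in\ch(s)}R_{s'},\ R_s\Big)
&\le\pack\Big(D_s+\sum_{s'\in\ch(s)}P_{s'}(M_{\ell+1}),\ P_s(M_{\ell+1})\Big)\\
&\le\sum_{\calT\in M_{\ell+1}}c_s(\calT)\ \le\ \sum_{\calT\in M_0}c_s(\calT).
\end{align*}
Summing over $s$, the plan costs at most
\[
w(M_0)\le(1+2\delta)^h\,\opt\le e^{\eps/2}\,\opt\le(1+\eps)\,\opt.\qedhere
\]
\end{proof}

\subsection{Dynamic Program}

We minimize \eqref{eq:cost} over all plans with compact profiles. For a bag $s$ and a compact profile $R$ at $s$, let $\mathbf{A}[s,R]$ be the least possible sum of the terms of \eqref{eq:cost} for $s$ and the bags below it, given that $R_s=R$ and all profiles are compact. Each term involves only one bag and its children, so
\begin{equation}\label{eq:dp}
\mathbf{A}[s,R]=\min\Big\{\pack\Big(D_s+\sum_{s'\in\ch(s)}R_{s'},\ R\Big)+\sum_{s'\in\ch(s)}\mathbf{A}[s',R_{s'}]\Big\}.
\end{equation}
The minimum is over compact profiles $R_{s'}$ for the at most two children; at a leaf the sums are empty. We fill the table from the leaves up, and select the cheapest root entry whose triples all have the form $(r,r,q)$. Tracing back the choices gives a plan, which costs at most $(1+\eps)\opt$ by Theorem \ref{thm:struct}. Lemma \ref{lem:sound} turns it into a solution.

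\subsection{Computing the Packings}

To evaluate \eqref{eq:dp} we need $\pack(A,B)$ and a packing that attains it. If $B$ is empty, the value is $0$ when $A$ is empty and $\infty$ otherwise. If not, choose any $b=(x,z,q)\in B$. The sequence assigned to $b$ is either empty or starts with some $a=(u,v,p)\in A$ with $p\le q$. In the second case the rest of the sequence is packed into the \emph{remainder} $b_a=(v,z,q-p)$, and the detour for $b$ equals $\dist(x,u,v,z)-\dist(x,z)$ plus the detour for $b_a$. Therefore $\pack(A,B)$ is the smaller of $\pack(A,B-b)$ and
\[
\min_{\substack{a=(u,v,p)\in A\\ p\le q}}\Big\{\dist(x,u,v,z)-\dist(x,z)+\pack(A-a,\ B-b+b_a)\Big\}.
\]
Each step decreases $|A|+|B|$. We store the values already computed, and whenever there is a remainder we choose it as the next $b$. Every subproblem then consists of a submultiset of $A$, a submultiset of $B$, and at most one remainder.

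\subsection{Time Complexity}

A compact profile is described by at most $K$ triples and their multiplicities. So each bag has at most $(1+\kappa^2(Q+1)\cdot\kappa m)^K=(nQ)^{O(K)}$ compact profiles. There are $n^{O(1)}$ bags, and hence \eqref{eq:dp} makes $(nQ)^{O(K)}$ calls to $\pack$ in total.

All tokens at a node have the same size, so $D_s$ has at most $\kappa$ distinct triples. In each call, then, $A$ and $B$ together have at most $3K+\kappa=O(K)$ distinct triples, each of multiplicity at most $nQ+\kappa m$. They thus have $(nQ)^{O(K)}$ submultisets. There are at most $(3\kappa)^2(Q+1)$ possible remainders, so one call takes time $(nQ)^{O(K)}$.

The steps of Section \ref{sec:prelim} and Lemma \ref{lem:sound} fit within the same bound. The total time is
\[
(nQ)^{O(K)}=(nQ)^{O(k^2\log^2n/\eps)}.
\]
For unit demands we may assume $Q\le n$, which gives $n^{O(k^2\log^2n/\eps)}$. For $Q=n^{O(\log^cn)}$ we get $n^{O(k^2\log^{c+2}n/\eps)}$. This proves Theorem \ref{thm:main}.\qed

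\section{Extension to Graphs of Bounded Doubling or Highway Dimension}\label{sec:ext}

The remaining results of \cite{JS} use the treewidth algorithm as a black box, and Theorem \ref{thm:main} can take its place. We include their reduction for completeness. Let $\Delta\ge4$ be an upper bound on the ratio of the largest to the smallest distance between distinct nodes of $G$.

\begin{lemma}[Talwar \cite{Talwar}; Feldmann, Fung, K\"onemann and Post \cite{FFKP}]\label{lem:embed}
Suppose $G$ has doubling dimension $D$, or highway dimension $D$ with violation $\lambda>0$. For every $0<\eps\le1$ one can sample in polynomial time a weighted graph $H$ containing the nodes of $G$, such that $\dist_H(u,v)\ge\dist_G(u,v)$ and $\mathbb{E}[\dist_H(u,v)]\le(1+\eps)\dist_G(u,v)$ for all $u,v\in V$. The treewidth of $H$ is at most
\[
k=2^{O(D)}\big\lceil(4D\log\Delta/\eps)^D\big\rceil
\qquad\text{or}\qquad
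k=(\log\Delta)^{O(\log^2(\frac{D}{\eps\lambda})/\lambda)},
\]
respectively.
\end{lemma}

\begin{theorem}\label{thm:embed}
In either case of Lemma \ref{lem:embed}, and with $k$ as given there, a randomized algorithm finds a CVRP solution of expected cost at most $(1+3\eps)\opt$ in time $(nQ)^{O(k^2\log^2n/\eps)}$.
\end{theorem}
\begin{proof}
Sample $H$ and give any new nodes demand zero. Following the tours of an optimal solution of $G$ along shortest paths of $H$ shows that the expected optimum of $H$ is at most $(1+\eps)\opt$. Apply Theorem \ref{thm:main} to $H$, and let each tour pick up the same tokens in the same order in $G$. This does not increase the cost, and $(1+\eps)^2\le1+3\eps$.
\end{proof}

For fixed $D$, $\lambda$ and $\eps$, the time is quasi-polynomial whenever $Q$ and $\Delta$ are. This includes the polynomially bounded edge costs with which \cite{JS} works. Because the exponent is quadratic in $k$, the doubling dimension enters it as $\log^{2D}\Delta$. Theorem 3 of \cite{JS} prints $D$ in place of $2D$, but the substitution described in its proof also gives $2D$, and we do not claim the printed exponent.

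\section{Conclusion}

The QPTAS for CVRP on graphs of bounded treewidth follows from one rounding lemma and the monotonicity of packing. Of the two logarithms in our exponent, one comes from the depth of the decomposition and the other from the number of groups in a class. Both can be avoided on trees \cite{MZ}. We do not know whether unit demand CVRP has a PTAS for every fixed treewidth, or whether the factor $k^2$ in Theorem \ref{thm:main} can be lowered to $k$.

\end{document}
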